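\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\Kk}{\mathrm{K}_\kappa}
\newcommand{\Baire}{{}^{\kappa}\kappa}
\newcommand{\Cantor}{{}^{\kappa}2}
\newcommand{\Seq}{{}^{{<}\kappa}\kappa}
\newcommand{\Sig}{\mathbf{\Sigma}^1_1}
\newcommand{\res}{{\restriction}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}
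\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

\title[A short proof of the generalized Hurewicz dichotomy]{A short consistency proof for the Hurewicz dichotomy in generalized Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ucke, Motto Ros and Schlicht showed that the Hurewicz dichotomy for $\Sig$ subsets of $\Baire$ can be forced at any uncountable $\kappa=\kappa^{<\kappa}$. Over a model of $\GCH$, they forced it at all regular cardinals at once, preserving strongly unfoldable and supercompact cardinals. We give a short proof of these results using a single localization forcing. We also show that a definability clause in their theorem for one cardinal fails in $\LL$. We replace it by a weaker clause, which suffices for the global theorem.
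\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Baire space ${}^\omega\omega$ is not a countable union of compact sets. By the following extension of a theorem of Hurewicz, it is the only obstruction to covering an analytic set by such a union (see \cite[Corollary 21.23]{Ke}).

\begin{theorem}[Kechris, Saint-Raymond]\label{thm:classical}
An analytic subset of a Polish space is covered by countably many compact sets, unless it contains a closed set homeomorphic to ${}^\omega\omega$.
\end{theorem}

Now let $\kappa$ be an infinite cardinal with $\kappa^{<\kappa}=\kappa$. We give $\Baire$ the topology generated by the sets $N_t=\{x\in\Baire\mid t\subseteq x\}$ for $t\in\Seq$. The closed subsets of $\Baire$ and of its finite powers are the sets $[T]$ of $\kappa$-branches through trees $T$. The $\Sig$ sets are the projections $\pr[T]$ of closed sets $[T]\subseteq\Baire\times\Baire$ to the first coordinate. A \emph{closed copy} of a space is a closed subset of $\Baire$ homeomorphic to it.

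\begin{definition}
Let $A\subseteq\Baire$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $A$ is \emph{$\kappa$-compact} if each of its open covers has a subcover with fewer than $\kappa$ members. Unions of $\kappa$ many such sets are called $\Kk$.
\item $A$ satisfies the \emph{Hurewicz dichotomy} if it is covered by a $\Kk$ set or contains a closed copy of $\Baire$.
\end{enumerate}
\end{definition}

For uncountable $\kappa$, L\"ucke, Motto Ros and Schlicht \cite{LMS} proved that the dichotomy for $\Sig$ sets is independent of $\ZFC$. We give a new proof of their two main consistency results. The first is \cite[Theorem 1.7]{LMS}, with a necessary correction to clause (2) that is explained below.

\begin{theorem}\label{thm:local}
For each uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$ there is a partial order $\PP(\kappa)$ such that:
\begin{enumerate}
\item $\PP(\kappa)$ is ${<}\kappa$-directed closed and $\kappa^+$-Knaster.
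\item $\PP(\kappa)\subseteq\HH{\kappa^+}$, and one formula, independent of $\kappa$, defines $\PP(\kappa)$ from $\kappa$ in every transitive model of $\ZFC^-$ that has $\HH{\kappa^+}$ as an element.
\item In every $\PP(\kappa)$-generic extension, all $\Sig$ subsets of $\Baire$ satisfy the Hurewicz dichotomy.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem 1.13]{LMS}, with no change.

\begin{theorem}\label{thm:global}
Under $\GCH$ there is a definable class forcing that preserves cofinalities, $\GCH$, strongly unfoldable cardinals and supercompact cardinals, and forces the Hurewicz dichotomy for all $\Sig$ subsets of $\Baire$ at every infinite regular $\kappa$.
\end{theorem}

In \cite{LMS}, clause (2) asserts that $\PP(\kappa)$ is first-order definable over $\HH{\kappa^+}$ itself. The argument given there defines each stage of an iteration from the preceding one, but does not bound the complexity of these definitions. We do not prove that stronger clause, because no choice of forcing can achieve it in general.

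\begin{theorem}\label{thm:failure}
Assume $\V=\LL$ and let $\kappa=\omega_1$. Let $\PP$ be a ${<}\kappa$-closed partial order with the $\kappa^+$-chain condition whose domain and ordering are definable over $\langle\HH{\kappa^+},\in\rangle$ with parameters. Then in every $\PP$-generic extension some $\Sig$ subset of $\Baire$ fails the Hurewicz dichotomy.
\end{theorem}

We keep the plan of \cite{LMS}: cover each intermediate model of an iteration by a $\Kk$ set, and turn a point that escapes the cover into a tree of conditions. The proof in \cite{LMS} alternates two forcings, one for weakly compact $\kappa$ and one for the other case, each with its own kind of tree embedding. It also uses a description of $\kappa$-compactness by Aronszajn subtrees and a version of Baumgartner's iteration theorem. Here one forcing and one tree construction handle both cases. Compactness is checked directly on open covers, and the chain condition is a plain $\Delta$-system argument. The proof of Theorem~\ref{thm:local}, in Sections~\ref{sec:basic} and~\ref{sec:local}, uses only textbook facts about forcing. In Section~\ref{sec:global}, small embeddings remove the need for $\kappa$-properness and for building generic filters over the targets of embeddings. Theorem~\ref{thm:failure} is proved in Section~\ref{sec:failure} and is not used elsewhere.

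Several ingredients have earlier sources. Our iterand is a variant of localization forcing \cite{BJ}, which was studied at inaccessible cardinals in \cite{BBFM}. Iterations with stems from the ground model go back to Hechler \cite{He}. The $\omega$-step argument in Lemma~\ref{lem:cover} is adapted from \cite[Section 3.1]{LMS}, which draws on Todor\v{c}evi\'c \cite{To}. Lemma~\ref{lem:tree} is Silver's splitting argument, and it merges \cite[Lemma 7.6]{Lu12} with its analogue in \cite[Section 3.2]{LMS}. Section~\ref{sec:global} uses Silver's master conditions, and the diagonalization in Section~\ref{sec:failure} resembles the use of truth predicates in \cite{HKLNS}. Schlicht and Szir\'aki \cite{SS} obtain the dichotomy for all definable sets by another method, which collapses an inaccessible cardinal.

From now on, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. Closed subsets and continuous images of $\kappa$-compact sets are clearly $\kappa$-compact.

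\section{Two combinatorial lemmas}\label{sec:basic}

For $g\in\Baire$, let $B_g=\{x\in\Baire\mid \forall\beta<\kappa\ x(\beta)\leq g(\beta)\}$. The first part of the next lemma is essentially due to Hung and Negrepontis \cite{HN}.

\begin{lemma}\label{lem:cantor}
\leavevmode
\begin{enumerate}
\item If $\Cantor$ is not $\kappa$-compact, then it is homeomorphic to $\Baire$.
\item If $\Cantor$ is $\kappa$-compact, then so is every $B_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an open cover of $\Cantor$ with no subcover of size less than $\kappa$. Consider the minimal $t\in{}^{<\kappa}2$ such that $N_t\cap\Cantor$ lies inside a member of the cover. Each point of $\Cantor$ extends exactly one of them, so there are $\kappa$ many, say $\langle t_i\mid i<\kappa\rangle$. For $u\in{}^{\leq\kappa}\kappa$, let $c(u)$ be the concatenation of $\langle t_{u(\beta)}\mid\beta<\lh(u)\rangle$. Each point of $\Cantor$ can be cut into consecutive blocks $t_i$ in exactly one way, and by regularity there are $\kappa$ blocks. So $c$ is a bijection from $\Baire$ to $\Cantor$. It maps $N_u$ onto $N_{c(u)}\cap\Cantor$, and these sets form a base.

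(2) Identify $\kappa$ with $\kappa\times\kappa$. Map $z\in{}^{\kappa\times\kappa}2$ to the function whose value at $\beta$ is the least $i<g(\beta)$ with $z(\beta,i)=1$, or $g(\beta)$ if there is none. This maps $\Cantor$ continuously onto $B_g$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $H$ be generic over a model $M$ for a ${<}\kappa$-closed order $\QQ\in M$, let $T\in M$ be a tree, and let $\theta\in\{2,\kappa\}$. Suppose that in $M[H]$ the set $\pr[T]$ contains no closed copy of ${}^\kappa\theta$. Then for each $x\in\pr[T]^{M[H]}$ there is a sequence $\langle R_\beta\mid\beta<\kappa\rangle\in M$ with $x(\beta)\in R_\beta\subseteq\kappa$ and $|R_\beta|<\theta$ for all $\beta$.
\end{lemma}

\begin{proof}
Suppose that $x$ is a counterexample, and take names $\dot x,\dot y$ for $x$ and for a $y$ with $\langle x,y\rangle\in[T]$. Put
\[
R_\beta(q)=\{i<\kappa\mid \exists r\leq q\ \ r\Vdash\dot x(\beta)=i\},\qquad
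E=\{q\in\QQ\mid\forall\beta<\kappa\ |R_\beta(q)|<\theta\}.
\]
If $q\in H$, then $x(\beta)\in R_\beta(q)$ for all $\beta$. So $H$ is disjoint from $E\in M$, and some $q_\emptyset\in H$ forces $\langle\dot x,\dot y\rangle\in[T]$ and has no extension in $E$.

In $M$, we build conditions $q_u$, decreasing in $u\in{}^{<\kappa}\theta$, and nodes $\langle a_u,b_u\rangle\in T$, increasing in $u$, such that $q_u$ forces $a_u\subseteq\dot x$ and $b_u\subseteq\dot y$. Start with $a_\emptyset=b_\emptyset=\emptyset$. At limits, take a lower bound of the conditions and the union of the nodes. Given $q_u$, choose $\beta_u$ with $|R_{\beta_u}(q_u)|\geq\theta$. Necessarily $\beta_u\geq\lh(a_u)$. Choose $q_{u^\frown i}\leq q_u$ for $i<\theta$ that force distinct values for $\dot x(\beta_u)$ and decide $\dot x\res(\beta_u+1)$ and $\dot y\res(\beta_u+1)$. Let $a_{u^\frown i}$ and $b_{u^\frown i}$ be the decided values. Every node so obtained is in $T$, because a condition forces this.

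In $M[H]$, define $f(z)=\bigcup_{\alpha<\kappa}a_{z\res\alpha}$ for $z\in{}^\kappa\theta$. The union of the $b_{z\res\alpha}$ witnesses $f(z)\in\pr[T]$. Since $a_u\subseteq f(z)$ if and only if $u\subseteq z$, the map $f$ is a homeomorphism onto its range. Let $w$ be in the closure of $\ran(f)$. If $a_u\subseteq w$, then $w$ agrees with some $f(z)$ on $\beta_u+1$, so $a_{u^\frown i}\subseteq w$ for some $i$. As we took unions at limits, this recursively yields a preimage of $w$. Thus $\ran(f)$ is a closed copy of ${}^\kappa\theta$ in $\pr[T]$, a contradiction.
\end{proof}

\section{Forcing the dichotomy at one cardinal}\label{sec:local}

\subsection{The partial order}

At each coordinate $\xi<\kappa^+$ we add a \emph{slalom}, which assigns to each $\delta<\kappa$ fewer than $\kappa$ sequences of length $\delta$. A condition fixes some values of the slaloms, and promises that all further values will capture certain points.

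\begin{definition}
We define $\PP_\alpha$ by recursion on $\alpha\leq\kappa^+$, and put $\PP(\kappa)=\PP_{\kappa^+}$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item A condition is a pair $p=\langle s_p,F_p\rangle$ of sets of size less than $\kappa$. Here $s_p$ is a partial function on $\alpha\times\kappa$, and each value $s_p(\xi,\delta)$ is a subset of ${}^\delta\kappa$ of size less than $\kappa$. The elements of $F_p$, called \emph{promises}, are pairs $\langle\xi,\dot x\rangle$ where $\xi<\alpha$ and $\dot x\in\HH{\kappa^+}$ is a $\PP_\xi$-name for an element of $\Baire$. We write $p\res\xi$ for the part of $p$ with coordinates below $\xi$.
\item $q\leq p$ if $s_p\subseteq s_q$, $F_p\subseteq F_q$ and
\begin{equation}\tag{$*$}
q\res\xi\Vdash_{\PP_\xi}\dot x\res\delta\in s_q(\xi,\delta)
\end{equation}
whenever $\langle\xi,\dot x\rangle\in F_p$ and $\langle\xi,\delta\rangle\in\dom(s_q)\setminus\dom(s_p)$.
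\end{enumerate}
\end{definition}

Restriction preserves $\leq$. The relation is transitive: if $r\leq q\leq p$, then each instance of $(*)$ for $r,p$ is an instance for $r,q$ or follows from one for $q,p$. Unions of conditions are taken componentwise. If $r\in\PP_\xi$ and $r\leq p\res\xi$, then $r\cup p$ extends $p$. It also extends $r$, since $r$ has no promises at coordinates ${\geq}\,\xi$. Hence $\PP_\xi$ is a complete suborder of $\PP(\kappa)$, with projection $p\mapsto p\res\xi$.

\begin{lemma}\label{lem:basic}
In each $\PP_\alpha$, the union of a directed set of size less than $\kappa$ is its greatest lower bound. Moreover, $\PP_\alpha$ is $\kappa^+$-Knaster.
\end{lemma}

\begin{proof}
Let $u$ be the union of such a set $D$, and let $p\in D$. A pair $\langle\xi,\delta\rangle\in\dom(s_u)\setminus\dom(s_p)$ belongs to $\dom(s_q)$ for some $q\leq p$ in $D$. By induction on $\alpha$ we have $u\res\xi\leq q\res\xi$, so $(*)$ for $q,p$ gives $(*)$ for $u,p$. Thus $u\leq p$. Any lower bound of $D$ extends $u$, since each promise of $u$ is a promise of a member of $D$.

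Given $\kappa^+$ conditions, use $\kappa^{<\kappa}=\kappa$ to find $\kappa^+$ of them such that the sets of coordinates occurring in them form a $\Delta$-system with root $\Delta$, and $s_p\res(\Delta\times\kappa)$ is the same for all. If $p,q$ are two of these, then $q$ adds values to $s_p$ only at coordinates where $p$ has no promises, and vice versa. So $p\cup q$ extends both.
\end{proof}

Fix a $\PP(\kappa)$-generic filter $G$ and let $G_\xi=G\cap\PP_\xi$. By the chain condition, each subset of $\kappa$ in $\V[G]$ lies in $\V[G_\xi]$ for some $\xi<\kappa^+$. Also, $\V[G]$ is a generic extension of $\V[G_\xi]$ by the quotient $\{p\mid p\res\xi\in G_\xi\}$, and \emph{this quotient is ${<}\kappa$-closed}. Indeed, a descending sequence in it of length less than $\kappa$ lies in $\V$. By closure and genericity, $G_\xi$ contains a lower bound of the restrictions of its terms to $\xi$, and hence contains their union. So the union of the sequence is in the quotient.

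\subsection{Covering the intermediate models}

\begin{lemma}\label{lem:extend}
If $\langle\xi,\delta\rangle\in(\kappa^+\times\kappa)\setminus\dom(s_p)$, then some $q\leq p$ has $\langle\xi,\delta\rangle\in\dom(s_q)$ and forces $s_q(\xi,\delta)=\{\dot x\res\delta\mid\langle\xi,\dot x\rangle\in F_p\}$.
\end{lemma}

\begin{proof}
By closure, some $r\leq p\res\xi$ in $\PP_\xi$ decides all these $\dot x\res\delta$. Add the set of decided values to $r\cup p$ at $\langle\xi,\delta\rangle$.
\end{proof}

So $S=\bigcup_{p\in G}s_p$ is defined on all of $\kappa^+\times\kappa$. In $\V[G]$, consider the closed sets
\[
K_{\xi,\gamma}=\{x\in\Baire\mid x\res\delta\in S(\xi,\delta)\text{ whenever }\gamma\leq\delta<\kappa\}
\qquad(\xi<\kappa^+,\ \gamma<\kappa).
\]

\begin{lemma}\label{lem:cover}
In $\V[G]$, each $K_{\xi,\gamma}$ is $\kappa$-compact, and $\Baire\cap\V[G_\xi]\subseteq\bigcup_{\gamma<\kappa}K_{\xi,\gamma}$.
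\end{lemma}

\begin{proof}
By the chain condition, any $x\in\Baire\cap\V[G_\xi]$ has a $\PP_\xi$-name $\dot x\in\HH{\kappa^+}$. Promises can be added freely, so $\langle\xi,\dot x\rangle\in F_p$ for some $p\in G$. If $\dom(s_p)\subseteq\kappa^+\times\gamma$, then $x\in K_{\xi,\gamma}$ by $(*)$.

As $K_{\xi,\gamma}$ is closed, it suffices to test compactness on open covers of the whole space. Let $p_0$ force that $\dot{\mathcal U}$ is such a cover, and call $t\in\Seq$ \emph{small} if $N_t$ lies inside a member of the cover. Every point is forced to have a small initial segment. By closure, we can therefore choose $p_{n+1}\leq p_n$ so that for each $\langle\xi,\dot x\rangle\in F_{p_n}$ there is a $t_{\dot x}\in\Seq$ with
\[
p_{n+1}\Vdash\text{``$t_{\dot x}\subseteq\dot x$ and $t_{\dot x}$ is small''}.
\]
The condition $p=\bigcup_{n<\omega}p_n$ forces such a statement for every one of its own promises at $\xi$. Take $\delta\geq\gamma$ above the lengths of all the $t_{\dot x}$ with $\langle\xi,\delta\rangle\notin\dom(s_p)$, and let $q\leq p$ be given by Lemma~\ref{lem:extend}. Then $q$ forces that every element of $S(\xi,\delta)$, and hence every point of $K_{\xi,\gamma}$, extends some $t_{\dot x}$. So $q$ forces that fewer than $\kappa$ members of $\dot{\mathcal U}$ cover $K_{\xi,\gamma}$.
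\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Clause (1) is Lemma~\ref{lem:basic}. Conditions lie in $\HH{\kappa^+}$ by definition. Each step of the recursion uses only quantifiers over $\HH{\kappa^+}$ and the forcing relations of earlier $\PP_\xi$ for bounded formulas. These are absolute to the models in (2), which proves that clause.

For (3), work in $\V[G]$, and suppose that $A=\pr[T]$ contains no closed copy of $\Baire$. Choose $\xi<\kappa^+$ with $T\in\V[G_\xi]$. We apply Lemma~\ref{lem:tree} with $M=\V[G_\xi]$.

If $\Cantor$ is not $\kappa$-compact, then $A$ contains no closed copy of $\Cantor$, by Lemma~\ref{lem:cantor}. Taking $\theta=2$ gives $A\subseteq\V[G_\xi]$. So the $\kappa$-compact sets $K_{\xi,\gamma}$, $\gamma<\kappa$, cover $A$.

If $\Cantor$ is $\kappa$-compact, take $\theta=\kappa$. Then each $x\in A$ is bounded pointwise by a function in $\Baire\cap\V[G_\xi]$, and so by a member of some $K_{\xi,\gamma}$. The members of $K_{\xi,\gamma}$ take fewer than $\kappa$ values at each argument, so they have a common bound $g_\gamma\in\Baire$. Hence the sets $B_{g_\gamma}$ cover $A$, and they are $\kappa$-compact by Lemma~\ref{lem:cantor}.
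\end{proof}

\section{Forcing the dichotomy at every regular cardinal}\label{sec:global}

Assume $\GCH$. Let $\RR=\bigcup_\alpha\RR_\alpha$ be the Easton support iteration that forces with $\PP(\kappa)$ at stage $\kappa$ if $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$ holds in the $\RR_\kappa$-extension, and is trivial otherwise. We regard conditions as partial functions whose value at $\kappa$ is a name in $\HH{\kappa^+}$. In this section $G$ denotes an $\RR$-generic filter, and $G_\alpha=G\cap\RR_\alpha$. By Theorem~\ref{thm:local} and the standard theory of Easton iterations (see \cite[Section 7]{Cu}), $\RR$ is $\sigma$-closed and preserves $\ZFC$, and the following hold for uncountable regular $\nu$.
\begin{enumerate}[label={\upshape(E\arabic*)},leftmargin=3pc]
\item $\RR_\nu\subseteq\HH{\nu}$, and $\RR_{\nu+1}$ has size at most $\nu^+$ and the $\nu^+$-chain condition.
\item The tails of the iteration after $\RR_{\nu+1}$ are ${<}\nu^+$-directed closed. If $\nu$ is Mahlo, the tails after $\RR_\nu$ are ${<}\nu$-directed closed.
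\end{enumerate}

\begin{lemma}\label{lem:easton}
$\RR$ preserves cofinalities and $\GCH$, and forces the Hurewicz dichotomy for $\Sig$ sets at every infinite regular cardinal.
\end{lemma}

\begin{proof}
No $\omega$-sequences are added, and for uncountable regular $\nu$, every $\nu$-sequence of ordinals lies in $\V[G_{\nu+1}]$. By (E1), no larger regular cardinal acquires cofinality $\nu$. Counting nice names gives $\lambda^{\cof(\lambda)}=\lambda^+$ in the extension for all infinite cardinals $\lambda$, and this implies $\GCH$. The same applies to each $\RR_\alpha$, so $\PP(\kappa)$ is used at every uncountable regular $\kappa$. The dichotomy at $\kappa$ thus holds in $\V[G_{\kappa+1}]$. It persists to $\V[G]$, which has the same subsets of $\kappa$, and so the same points, open sets and covers by basic open sets. The case $\kappa=\omega$ is Theorem~\ref{thm:classical}.
\end{proof}

For cardinals $\delta<\chi$, a \emph{small embedding for $\delta$} is an elementary map $j\colon X\to\HH{\chi}$ such that, for some cardinals $\bar\delta<\bar\chi<\delta$, we have $\bar\delta+1\subseteq X\prec\HH{\bar\chi}$, $j\res\bar\delta=\mathrm{id}$ and $j(\bar\delta)=\delta$. We use two known characterizations.

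\begin{fact}[Magidor \cite{Ma}; see also \cite{HLN}]\label{fact:sc}
A cardinal $\delta$ is supercompact if and only if for each cardinal $\chi>\delta$ there is a small embedding $j\colon\HH{\bar\chi}\to\HH{\chi}$ for $\delta$. In this case, any given element of $\HH{\chi}$ can be put into the range of $j$.
\end{fact}

\begin{fact}[L\"ucke {\cite[Theorem 1.3 and Lemma 2.1]{Lu22}}]\label{fact:su}
For a cardinal $\delta$, the following are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\delta$ is strongly unfoldable.
\item If $\gamma>\delta$, $A\subseteq\V_\delta$ and $\V_\gamma\models\Phi(A,\delta)$, then $\V_{\bar\gamma}\models\Phi(A\cap\V_{\bar\delta},\bar\delta)$ for some $\bar\delta<\bar\gamma<\delta$.
\item For all cardinals $\chi>\delta$ and $z\in\HH{\chi}$, there is a small embedding $j\colon X\to\HH{\chi}$ for $\delta$ with $z\in\ran(j)$.
\end{enumerate}
\end{fact}

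Let $\delta$ be supercompact or strongly unfoldable, hence Mahlo. Let $\theta>\delta$ be regular, let $p\in\RR_\theta$, and let $\chi=\theta^{++}$. Consider a small embedding $j\colon X\to\HH{\chi}$ for $\delta$ with $\theta,p\in\ran(j)$. Bars will denote preimages under $j$. By elementarity, $\bar\chi=\bar\theta^{++}$ and $\bar\delta$ is inaccessible, so $\V_{\bar\delta}\subseteq X$ and $j$ fixes $\V_{\bar\delta}$ pointwise. By Theorem~\ref{thm:local}(2), $\HH{\chi}$ and $\HH{\bar\chi}$ compute the iteration correctly up to $\theta$ and $\bar\theta$, respectively. Hence $j(\RR_\alpha)=\RR_{j(\alpha)}$ for $\alpha\leq\bar\theta$ in $X$.

\begin{lemma}\label{lem:lift}
In this situation, let $\zeta=j(\bar\zeta)$ with $\bar\delta<\bar\zeta\leq\bar\theta$. Assume that each maximal antichain of $\RR_{\bar\zeta}$ that belongs to $X$ is a subset of $X$. Then we can choose $G$ containing both $p$ and $\bar p$ so that $j$ lifts to an elementary map $j_*\colon X[G_{\bar\zeta}]\to\HH{\chi}[G_\zeta]$.
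\end{lemma}

\begin{proof}
Choose $G_\delta$ containing $\bar p$. By assumption, $G_{\bar\zeta}\cap X$ meets every dense subset of $\RR_{\bar\zeta}$ in $X$, and in particular it is directed. For $r\in G_{\bar\zeta}\cap X$ we have $r\res\bar\delta\in\V_{\bar\delta}$, so $j(r)\res\delta=r\res\bar\delta\in G_\delta$. In $\V[G_\delta]$, the tails $j(r)\res[\delta,\zeta)$ of these conditions form a directed set of size less than $\delta$. By (E2) they have a lower bound. Forcing below it, we get $G_\zeta\supseteq j[G_{\bar\zeta}\cap X]$. In particular $p\res\zeta=j(\bar p\res\bar\zeta)\in G_\zeta$, so $G_\zeta$ extends to a $G$ containing $p$.

Every statement about names in $X$ is decided over $\HH{\bar\chi}$ by a condition in $G_{\bar\zeta}\cap X$, whose image lies in $G_\zeta$. So $j_*(\tau^{G_{\bar\zeta}})=j(\tau)^{G_\zeta}$ is well defined and elementary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
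By Lemma~\ref{lem:easton}, only the large cardinals remain.

Let $\delta$ be supercompact, and suppose that $p$ forces that the criterion in Fact~\ref{fact:sc} fails at a cardinal $\lambda>\delta$. Take a regular $\theta>\lambda^+$ with $p\in\RR_\theta$, and take $j$ as above with $X=\HH{\bar\chi}$ and $\lambda\in\ran(j)$. Apply Lemma~\ref{lem:lift} with $\bar\zeta=\bar\theta$. By (E2), the models $\HH{\bar\chi}[G_{\bar\theta}]$ and $\HH{\chi}[G_\theta]$ compute $\HH{\bar\lambda}^{\V[G]}$ and $\HH{\lambda}^{\V[G]}$, respectively. So $j_*$ restricts to a small embedding between these two sets, contradicting $p\in G$.

Let $\delta$ be strongly unfoldable, and suppose that $p$ forces that $\Phi$, $\gamma$ and a name $\sigma$ for a subset of $\V_\delta$ violate Fact~\ref{fact:su}(b). Since $\delta$ stays inaccessible, by (E2) we may strengthen $p$ and assume that $\sigma$ is an $\RR_{\delta+1}$-name. Take a regular $\theta>\beth_\gamma^+$ with $p,\sigma\in\HH{\theta}$, and take $j$ as above with $\gamma,\sigma\in\ran(j)$. By (E2), $p$ already forces $\V_\gamma\models\Phi(\sigma,\delta)$ with respect to $\RR_\theta$. By elementarity and (E2) again, $\bar p$ forces $\bar\sigma\subseteq\V_{\bar\delta}$ and $\V_{\bar\gamma}\models\Phi(\bar\sigma,\bar\delta)$, with respect to $\RR_{\bar\theta}$ and hence to $\RR$.

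Antichains of $\RR_{\bar\delta+1}$ have size at most $\bar\delta$, and $\bar\delta\subseteq X$. So Lemma~\ref{lem:lift} applies with $\bar\zeta=\bar\delta+1$. The map $j_*$ sends $\bar\sigma^G$ to $\sigma^G$. It fixes $\V_{\bar\delta}^{\V[G]}$ pointwise, because $\bar\delta$ stays inaccessible. Thus $\bar\sigma^G=\sigma^G\cap\V_{\bar\delta}^{\V[G]}$. As $\bar p\in G$, the ordinals $\bar\delta<\bar\gamma<\delta$ witness (b), contradicting $p\in G$.
\end{proof}

\section{Failure of the dichotomy after definable forcing over $\LL$}\label{sec:failure}

We use some standard facts. The $\Sig$ sets are exactly the subsets of $\Baire$ that are $\Sigma_1$-definable over $\HH{\kappa^+}$ with parameters (see \cite[Section 2]{Lu12}). Consequently, all subsets definable over $\HH{\kappa^+}$ are \emph{projective}, that is, obtained from closed sets by complements and projections. Since intersections of fewer than $\kappa$ open sets are open, $\kappa$-compact sets are closed. Hence the intersection of two $\Kk$ sets is $\Kk$. We identify finite powers of $\Baire$ with $\Baire$.

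\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Suppose that the dichotomy holds for all $\Sig$ sets in a $\PP$-generic extension $\LL[G]$. This model has the same cardinals and countable sequences as $\LL$. We work in it until further notice.

\begin{claim}\label{cl:cover}
For every $a\subseteq\kappa$, the set $\Baire\cap\LL[a]$ is covered by a $\Kk$ set.
\end{claim}

\begin{proof}[Proof of the Claim]
By a theorem of Solovay (see \cite[Chapter 27]{Je}), $\LL$ contains a Kurepa tree $S\subseteq{}^{<\kappa}2$, that is, a tree with countable levels and $\kappa^+$ branches. The canonical well-orders of $\LL$ and $\LL[a]$ order $[S]\cap\LL$ and $\Baire\cap\LL[a]$ in type $\kappa^+$. The graph $Z$ of the order isomorphism is $\Sigma_1$-definable over $\HH{\kappa^+}$ from $S$ and $a$, so it is $\Sig$.

A copy of $\Baire$ in $Z$ would give a continuous injection $f\colon\Baire\to[S]$. We could then choose $u_s\in\Seq$, increasing in $s\in{}^{<\omega}2$, so that $f[N_{u_{s^\frown0}}]$ and $f[N_{u_{s^\frown1}}]$ lie above incompatible nodes of $S$. A level above these countably many nodes would have size $2^\omega$, which is impossible. So $Z$ is covered by a $\Kk$ set, whose second projection is as required.
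\end{proof}

\begin{claim}\label{cl:proj}
Every set that is projective in $\LL$ is $\Kk$ in $\LL[G]$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $D=\Baire\cap\LL$. The usual coding of models gives a tree $T\in\LL$ such that $\pr[T]=D$ holds both in $\LL$ and in $\LL[G]$. Here a witness for $x$ codes a well-founded model of $\ZFC^-+\V=\LL$ containing $x$, together with Skolem functions. Well-foundedness is a closed condition because $\kappa$ is uncountable and regular. By Claim~\ref{cl:cover}, some $\Kk$ set $K$ covers $D\times D$. Then $D$ is the projection of $[T]\cap K$, so $D$ is $\Kk$. The closed sets of $\LL$ are intersections of $D$ with closed sets, so they are $\Kk$ as well.

Projections of $\Kk$ sets are $\Kk$, so it remains to treat complements. Let $X=\bigcup_{i<\kappa}[T_i]\subseteq D$, and let $a\subseteq\kappa$ code $\langle T_i\mid i<\kappa\rangle$. The closed set
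\[
C=\{\langle x,y\rangle\mid\forall i<\kappa\ \ x\res y(i)\notin T_i\}
\]
projects onto $\Baire\setminus X$, and each $x\in D\setminus X$ has a witness $y\in\LL[a]$. Let $K'$ be a $\Kk$ set covering all pairs in $\LL[a]$. Then $D\setminus X$ is the intersection of $D$ with the projection of $C\cap K'$, so it is $\Kk$.
\end{proof}

Now work in $\LL$. Let $p\in\PP$, and let $B=\langle B_{i,t}\mid i<\kappa,\ t\in\Seq\rangle$ be a family of antichains of $\PP$, so that $\langle p,B\rangle\in\HH{\kappa^+}$. Let $X(p,B)$ be the set of $x\in\Baire$ for which there are $q\leq p$ and $i<\kappa$ such that $q$ is incompatible with every member of $\bigcup_{\delta<\kappa}B_{i,x\res\delta}$. The relation $x\in X(p,B)$ is definable over $\HH{\kappa^+}$, because $\PP$ is.

Every projective set $X$ has this form. Indeed, by Claim~\ref{cl:proj} some $p$ forces $\check X=\bigcup_{i<\kappa}[\dot T_i]$ for suitable names $\dot T_i$ for trees. Let $B_{i,t}$ be a maximal antichain among the conditions forcing $t\notin\dot T_i$. Then $x\in X(p,B)$ says that some $q\leq p$ forces $x\in[\dot T_i]$ for some $i$, which is equivalent to $x\in X$.

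Finally, code elements of $\HH{\kappa^+}$ by elements of $\Baire$ in the usual way. Let $Y$ be the set of $x$ that code a pair $\langle p,B\rangle$ with $x\notin X(p,B)$. Then $Y$ is definable over $\HH{\kappa^+}$, hence projective, so $Y=X(p,B)$ for some pair. A code for this pair belongs to $Y$ if and only if it does not, a contradiction.
\end{proof}

\section{Concluding remarks}

The order $\PP(\kappa)$ also yields \cite[Theorem 1.9]{LMS}, which was proved there by a separate iteration: if $\kappa$ is not weakly compact, then $\PP(\kappa)$ forces that a $\Sig$ set $A=\pr[T]$ with no closed copy of $\Baire$ is itself $\Kk$.

To see this, note that ${<}\kappa$-closed forcing does not change the truth of $\Sig$ statements about old parameters, since a descending $\kappa$-sequence of conditions deciding a witness produces an old witness. The space $\Cantor$ is not $\kappa$-compact in $\V$ \cite[Theorem 5.6]{MR}. By this absoluteness, the nodes $t_i$ from Lemma~\ref{lem:cantor} still give a partition of $\Cantor$ in $\V[G]$. So the first case in the proof of Theorem~\ref{thm:local} applies, and $A\subseteq\V[G_\xi]$. By absoluteness again, each point of $A$ has a witness in $\V[G_\xi]$. Hence $A$ is the projection of $[T]\cap K$, where $K$ is a $\Kk$ set covering all pairs in $\V[G_\xi]$.

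When $\Cantor$ is $\kappa$-compact, our proof uses the slaloms only to bound functions. We do not know whether adding dominating functions is enough in the other case.

\begin{question}
Assume $\mathsf{CH}$. Does the countable support iteration of $\omega_1$-Hechler forcing of length $\omega_2$ force the Hurewicz dichotomy for $\Sig$ subsets of ${}^{\omega_1}\omega_1$?
\end{question}

\end{document}
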